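\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CM}{\mathcal M}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The induced Stokes phenomenon of Painlev\'e I at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be the $0$-instanton solution of Painlev\'e I, and let $b_n(\gamma)$ be the coefficients of a formal solution of $v''=\gamma uv$. Garoufalidis, Its, Kapaev and Mari\~no computed the large $n$ asymptotics of $b_n(\gamma)$ for real $\gamma\ge3$. For $0<\gamma<3$ their answer contains an unknown Stokes constant. We determine the asymptotics for every complex $\gamma\neq0$. We give (a) a single formula which is uniform on bounded sets of $\gamma$, including the threshold circle $|\gamma|=3$, (b) the missing Stokes constant, in the form $2\cos\pi\nu$ where $\nu^2$ is an explicit power series in $\gamma$ with rational coefficients, convergent for $|\gamma|<3$, and (c) the expansion to all orders in $1/n$. We prove that the Stokes constant has no zeros for $|\gamma|\le 3$, that it equals $1$ at $\gamma=2$, and that it is not a holonomic function of $\gamma$. The method also gives a direct proof of the predicted asymptotics of the $k$-instanton solutions for all $k\ge2$.
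\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Painlev\'e I equation and its Schr\"odinger equations}

The $0$-\emph{instanton solution} of the Painlev\'e I equation $u''=6u^2-6z$ is the formal series
\[
u(z)=z^{1/2}\sum_{n\ge0}u_{n,0}z^{-5n/2},\qquad u_{0,0}=1 .
\]
With the instanton action $A=8\sqrt3/5$ and the variable $x=Az^{5/4}$, we write it as
\[
u=z^{1/2}\bigl(1-h(x)\bigr),\qquad h(x)=\sum_{m\ge1}\alpha_mx^{-2m}.
\]
The numbers $\alpha_m=-A^{2m}u_{m,0}$ are positive and satisfy
\begin{equation}\label{alpha}
\alpha_1=\tfrac4{25},\qquad
\alpha_{j+1}=\bigl(4j^2-\tfrac4{25}\bigr)\alpha_j+\frac12\sum_{m=1}^j\alpha_m\alpha_{j+1-m}.
\end{equation}

Fix a complex number $\gamma\ne0$ and either of its square roots, and put
\[
B=\tfrac45\sqrt\gamma,\qquad \beta=2B/A,\qquad t=\beta^2=\gamma/3 .
\]
The Schr\"odinger equation $v''=\gamma uv$ has the formal solution
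\begin{equation}\label{vformal}
v(z)=z^{-1/8}e^{-Bz^{5/4}}\sum_{n\ge0}b_n(\gamma)z^{-5n/4},\qquad b_0=1.
\end{equation}
The other formal solution comes from the other square root. The sequence $(b_n)$ is called $(b_n^-)$ in \cite{GIKM}. For $\gamma=12$ and $\beta=2$ it is the $1$-\emph{instanton} sequence $(u_{n,1})$, which governs the growth of $(\alpha_m)$: by \cite{JK,Ka} and \cite[Sec.~2]{GIKM}, to all orders in $1/m$,
\begin{equation}\label{zeroinst}
\alpha_m\sim K\sum_{l\ge0}A^lu_{l,1}\,\Gamma\bigl(2m-l-\tfrac12\bigr),\qquad K=\frac{\sqrt{6/5}}{\pi^{3/2}}.
\end{equation}

\subsection{The threshold $\gamma=3$}

Garoufalidis, Its, Kapaev and Mari\~no \cite[Thm.~1.1]{GIKM} proved by the Riemann--Hilbert method that, for real $\gamma>3$,
\begin{equation}\label{gikm}
b_n(\gamma)=\frac{Kt}8\Bigl(\frac{(-1)^n}{\beta-1}-\frac1{\beta+1}\Bigr)A^{-n}\,\Gamma\bigl(n-\tfrac12\bigr)\bigl(1+O(n^{-1})\bigr).
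\end{equation}
In this range the growth of $b_n$ is induced by the Stokes phenomenon of the potential. They also found the leading term at $\gamma=3$. For $0<\gamma<3$ they obtained the leading term $\frac{ic_1}{2\pi}(-2B)^{-n}\Gamma(n)$, where $c_1$ is a new Stokes constant which their method neither computes nor shows to be nonzero; see \cite[Sec.~3.3]{GIKM}. They expected explicit values at $\gamma=2$ and $\gamma=3/4$. The case $\gamma=3/4$ had been studied in \cite{GM}, where an expansion to all orders is given and the value of the constant is conjectured.

Later work has concentrated on the trans-series of the nonlinear equation, which corresponds to $\gamma=12$. Its resurgent structure was established in \cite{De}, and its Stokes data are studied in \cite{ASV,BSSV,vSV,IT}. We are not aware of later results for general $\gamma$.

\subsection{The Stokes function and the asymptotics for all $\gamma$}

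The missing constant can be read off from the expansion of the Riccati equation $\rho'+\rho^2=\gamma u$ at \emph{small} $\gamma$. Put $\rho=\sum_{j\ge1}\gamma^j\rho_j$, where
\begin{equation}\label{rho}
\rho_1=\int u\,dz,\qquad \rho_j=-\sum_{i=1}^{j-1}\int\rho_i\rho_{j-i}\,dz\quad(j\ge2).
\end{equation}
The integrals are taken term by term, without constants. The power $z^{-1}$ never occurs in an integrand, and $\rho_j\in z^{5j/2-1}\BQ[[z^{-5/2}]]$. Let $\Res\rho_j$ be the coefficient of $z^{-1}$ in $\rho_j$. It involves only $u_{0,0},\dots,u_{j,0}$. Define
\begin{equation}\label{nu}
\nu(t)=\frac25-\frac45\sum_{j\ge1}(3t)^j\Res\rho_j
=\frac25-\frac t{20}-\frac{31\,t^2}{960}-\frac{293\,t^3}{11520}-\cdots
\end{equation}
and the \emph{Stokes function}
\begin{equation}\label{sdef}
s(t)=2\cos\pi\nu(t)=\sum_{j\ge0}s_jt^j .
\end{equation}
Our main result says that $b_n$ is governed, for all $\gamma$ at once, by a Taylor polynomial of $s$.

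\begin{theorem}\label{thm.main}
Let $N=\lceil n/2\rceil$. As $n\to\infty$, uniformly for $\gamma$ in any bounded subset of $\BC\setminus\{0\}$,
\begin{equation}\label{main}
b_n(\gamma)=\frac{\Gamma(n)}{2\pi(-2B)^n}\biggl\{\Bigl(1-\frac{9+4t}{100\,n}\Bigr)\sum_{j=0}^Ns_jt^j+O\Bigl(\frac{1+|t|^N}{n^{3/2}}\Bigr)\biggr\}.
\end{equation}
\end{theorem}

Recall that a power series is \emph{holonomic} if it satisfies a nontrivial linear differential equation with polynomial coefficients.

\begin{theorem}\label{thm.s}
The Stokes function has the following properties.
\begin{itemize}
\item[(a)] We have $s_0>s_1>s_2>\dots>0$ and $s_j=\sqrt{3/(20\pi j)}\,(1+O(j^{-1}))$. The series $s(t)$ converges for $|t|\le1$, $t\ne1$, and has no zero there.
\item[(b)] The series $\nu(t)^2=\frac4{25}-\frac1{25}t-\frac7{300}t^2-\frac{493}{28800}t^3-\cdots\in\BQ[[t]]$ has radius of convergence $1$.
\item[(c)] At $\gamma=2$ we have $s(2/3)=1$.
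\item[(d)] The series $s(t)$ is not holonomic. In particular it is neither algebraic nor hypergeometric.
\end{itemize}
\end{theorem}

Thus the constant of \cite{GIKM} is $c_1=-2i\cos\pi\nu(\gamma/3)$. Since $\cos\pi\nu$ is an entire function of $\nu^2$, part (b) makes this a convergent formula on the whole range $0<\gamma<3$. By part (a), the error in \eqref{main} is a relative error $O(n^{-1})$, uniformly on every interval $0<\gamma\le\gamma_0$. The three regimes of \cite{GIKM} now correspond to the behavior of a Taylor polynomial inside its disc of convergence, near a singular point, and outside the disc.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(a)] If $0<|\gamma|\le3$ and $\gamma\ne3$, then
\[
b_n(\gamma)=\frac{s(t)}{2\pi}(-2B)^{-n}\,\Gamma(n)\bigl(1+O(n^{-1}+n^{-1/2}|t|^{n/2})\bigr),\qquad s(t)\ne0 .
\]
\item[(b)] If $\gamma=3e^{2\tau/n}$, then uniformly for bounded $\tau\in\BC$,
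\[
b_n(\gamma)=\frac K4(-2B)^{-n}\,\Gamma\bigl(n+\tfrac12\bigr)\Bigl(\int_0^1e^{\tau\xi^2}d\xi+O(n^{-1/2})\Bigr).
\]
\item[(c)] Equation \eqref{gikm} holds for every complex $\gamma$ with $|\gamma|>3$.
\end{itemize}
\end{corollary}

\subsection{The asymptotics to all orders}

In the variable $x$, the power series in \eqref{vformal} is
\[
f_\beta(x)=\sum_{n\ge0}A^nb_nx^{-n}=\sum_{n\ge0}q_n(t)(-\beta x)^{-n},\qquad q_n(t)=(-2B)^nb_n(\gamma).
\]
It satisfies $L_\beta f_\beta=0$, where
\[
L_\beta=\partial_x^2-\beta\partial_x+\frac9{100x^2}+\frac t4h(x).
\]
Hence the $q_n$ are the polynomials given by $q_0=1$ and
\begin{equation}\label{qrec}
nq_n=\bigl(n-\tfrac1{10}\bigr)\bigl(n-\tfrac9{10}\bigr)q_{n-1}+\frac14\sum_{m=1}^{\lceil n/2\rceil}\alpha_mt^mq_{n+1-2m}.
\end{equation}
We have $e^xL_\beta(e^{-x}x^{-\sigma})=(1+\beta)x^{-\sigma}+(2+\beta)\sigma x^{-\sigma-1}+O(x^{-\sigma-2})$. So for every $\beta\neq0$ there is a unique series
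\begin{equation}\label{Edef}
E_\beta(x)=e^{-x}\sum_{l\ge-1}e_l(\beta)x^{-l-1/2}\qquad\text{with}\qquad
L_\beta E_\beta=-\frac{Kt}8e^{-x}x^{-1/2}f_2f_\beta .
\end{equation}
For $\beta\ne-1$ it begins with $e_{-1}=0$ and $e_0=-Kt/(8+8\beta)$, whereas $e_{-1}(-1)=K/4$.

\begin{theorem}\label{thm.all}
For every fixed complex $\gamma\ne0$,
\begin{equation}\label{all}
A^nb_n(\gamma)\sim\frac{s(t)}{2\pi}(-\beta)^{-n}\sum_{l\ge0}(-1)^lq_l(t)\Gamma(n-l)
+\sum_{l\ge-1}\bigl(e_l(\beta)+(-1)^ne_l(-\beta)\bigr)\Gamma\bigl(n-l-\tfrac12\bigr).
\end{equation}
The first sum is omitted when $|t|>1$, and $s(1)$ stands for $\lim_{N\to\infty}\bigl(\sum_{j\le N}s_j-\sqrt{3N/(5\pi)}\bigr)$. Keeping the terms with $l<L$ leaves an error $O(r^{-n}\Gamma(n-L))$, where $r=\min(1,|\beta|)$.
\end{theorem}

Theorems \ref{thm.main} and \ref{thm.s} are proved in Sections \ref{sec.uniform} and \ref{sec.stokes}. Theorem \ref{thm.all} is proved in Section \ref{sec.all}, which ends with an application to the $k$-instanton solutions.

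\section{Uniform asymptotics of the sequence $(b_n)$}\label{sec.uniform}

In this section we prove \eqref{main} with a series $\hat s$ in place of $s$. The equality $\hat s=s$ is proved in Section \ref{sub.residue}. There are three steps.
\begin{itemize}
\item[(a)] Normalize \eqref{qrec} so that it defines a sequence of polynomials with increasing coefficients.
\item[(b)] Show that the coefficients of each polynomial decrease with the degree. This gives a limit series.
\item[(c)] Compare the $n$-th polynomial with the limit, separately below and above degree $n/2$.
\end{itemize}
Recursions were used to estimate individual Stokes constants in \cite{CCK}. Here we follow the dependence on the parameter.

\subsection{A recursion with positive coefficients}

\begin{lemma}\label{lem.alpha}
For $j\ge1$ we have $4j^2-1\le\alpha_{j+1}/\alpha_j\le4j^2+1$. In particular $\alpha_m=O(m^{-1/2}\Gamma(2m))$.
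\end{lemma}

\begin{proof}
The lower bound is clear from \eqref{alpha}, and the first two ratios are $98/25$ and $16$. For $j\ge3$ the recursion reads $\alpha_{j+1}=4j^2\alpha_j+\frac12\sum_{m=2}^{j-1}\alpha_m\alpha_{j+1-m}$. By induction $\alpha_1,\dots,\alpha_j$ is log-convex, so the last term is at most $\frac{j-2}2\alpha_2\alpha_{j-1}$. This is at most $\alpha_j$, since $\alpha_2<1$. It follows that $\alpha_m=O(4^m\Gamma(m)^2)$, and the duplication formula gives the last claim.
\end{proof}

Let $g_n=q_n(0)=(\frac1{10})_n(\frac9{10})_n/n!$. The sequence $g_n/\Gamma(n)$, $n\ge1$, is increasing, and
\begin{equation}\label{gn}
\frac{g_n}{\Gamma(n)}=\frac{\sin(\pi/10)}\pi\Bigl(1-\frac9{100n}+O(n^{-2})\Bigr),\qquad \frac{\sin(\pi/10)}\pi<\frac1{10}.
\end{equation}
The polynomials $P_n=q_n/g_n=\sum_jP_{n,j}t^j$ satisfy $P_0=1$ and
\begin{equation}\label{Prec}
P_n=P_{n-1}+\sum_{m=1}^{\lceil n/2\rceil}w_{n,m}t^mP_{n+1-2m},\qquad
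w_{n,m}=\frac{\alpha_mg_{n+1-2m}}{4ng_n}.
\end{equation}
We put $w_{n,m}=0$ for $n<2m-1$. Clearly $P_{n,0}=1$, and $P_{n,j}$ is nonnegative and nondecreasing in $n$.

\subsection{Monotonicity of the coefficients}

\begin{proposition}\label{prop.mono}
We have $P_{n,j}\ge P_{n,j+1}$ for all $n,j\ge0$. The limits $P_{\infty,j}=\lim_nP_{n,j}$ exist and satisfy $1=P_{\infty,0}>P_{\infty,1}>\dots>0$.
\end{proposition}

\begin{proof}
Let $W_m=\sum_nw_{n,m}$. The monotonicity of $g_n/\Gamma(n)$ and \eqref{gn} give, for $l\ge1$,
\[
\frac{w_{2m-1+l,m}}{w_{2m-1,m}}\le\frac1{10}\frac{\Gamma(l)\Gamma(2m)}{\Gamma(l+2m)}=\frac1{10}\int_0^1\xi^{l-1}(1-\xi)^{2m-1}d\xi .
\]
Summing over $l$ we get $W_m\le w_{2m-1,m}\bigl(1+\frac1{10(2m-1)}\bigr)$. Since $w_{1,1}=4/9$, we have $W_1<1$. By Lemma \ref{lem.alpha}, for $j\ge1$,
\begin{equation}\label{key}
\frac{W_{j+1}}{w_{2j-1,j}}\le\frac{4j^2+1}{2j(2j+1)}\Bigl(1+\frac1{20j+10}\Bigr)<\frac{4j^2+1+j/5}{4j^2+2j}<1 .
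\end{equation}

Put $d_{n,j}=P_{n,j}-P_{n,j+1}$. Summing \eqref{Prec} gives $d_{n,0}\ge1-W_1>0$, and for $j\ge1$
\[
d_{n,j}=\sum_{k=1}^n\sum_{m=1}^jw_{k,m}d_{k+1-2m,j-m}-\sum_{k=1}^nw_{k,j+1}.
\]
By induction on $j$, all terms of the double sum are nonnegative. If $n<2j+1$, the last sum vanishes and $d_{n,j}\ge0$. Otherwise the double sum contains the term $w_{2j-1,j}d_{0,0}=w_{2j-1,j}$, so $d_{n,j}\ge w_{2j-1,j}-W_{j+1}$. This bound is positive by \eqref{key} and independent of $n$. In particular $P_{n,j}\le1$, and the proposition follows.
\end{proof}

We define
\[
P_\infty(t)=\sum_{j\ge0}P_{\infty,j}t^j,\qquad \hat s(t)=2\sin(\pi/10)\,P_\infty(t).
\]

\subsection{Comparison with the Taylor polynomials of the limit}

\begin{lemma}\label{lem.weights}
Write $l=n+1-2m$. Then
\[
\sum_mw_{n,m}P_l(1)=O(n^{-1/2}),\qquad
\sum_{m:\ l\ge1}w_{n,m}P_l(1)=O(n^{-3/2}),\qquad
\sum_{m\ge2:\ l\ge2}w_{n,m}P_l(1)=O(n^{-5/2}),
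\]
and $1\le P_n(1)=O(\sqrt{n+1})$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.alpha}, \eqref{gn} and the inequality $m(l+1)\ge n/2$,
\[
\sqrt{l+1}\,w_{n,m}\le\frac C{\sqrt{m(l+1)}}\binom nl^{-1}\le\frac{C'}{\sqrt n}\binom nl^{-1}.
\]
For fixed $L\ge0$ we have the elementary estimate
\begin{equation}\label{binom}
\sum_{l=L}^{n-L}\binom nl^{-1}=O(n^{-L}).
\end{equation}
Taking $L=0,1,2$ proves the three bounds with $\sqrt{l+1}$ in place of $P_l(1)$. Since
\begin{equation}\label{w1}
w_{n,1}=\frac1{25(n-\frac1{10})(n-\frac9{10})},
\end{equation}
the terms of \eqref{Prec} with $l\ge2$ have total weight $O(n^{-2})$. Therefore $P_n(1)\le(1+Cn^{-2})P_{n-1}(1)+Cn^{-1/2}$. This gives $P_n(1)=O(\sqrt{n+1})$ and completes the proof.
\end{proof}

\begin{proposition}\label{prop.uniform}
Theorem \ref{thm.main} holds with $\hat s$ in place of $s$. Moreover, the coefficients of $\hat s$ satisfy $\hat s_j=\sqrt{3/(20\pi j)}\,(1+O(j^{-1}))$.
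\end{proposition}

\begin{proof}
Let $N=\lceil n/2\rceil$. We write $[F]_N$ for the part of degree at most $N$ of a series in $t$, and $\|\cdot\|$ for the sum of the absolute values of the coefficients.

\emph{Degrees at most $N$.} By \eqref{Prec},
\[
[P_\infty-P_n]_N=\sum_{k>n}w_{k,1}[tP_{k-1}]_N+\sum_{k>n}\sum_{m=2}^Nw_{k,m}[t^mP_{k+1-2m}]_N .
\]
In the double sum $k+1-2m\ge k-n$. By Lemma \ref{lem.weights}, the terms with $k=n+1$ contribute $O(n^{-3/2})$ to its norm, and each $k\ge n+2$ contributes $O(k^{-5/2})$. So the double sum has norm $O(n^{-3/2})$. By \eqref{w1}, $\sum_{k>n}w_{k,1}=\frac1{25n}+O(n^{-3})$.

Let $X=\|[P_\infty-P_n]_N\|$. Then $X\le\frac1{25n}(X+P_n(1))+O(n^{-3/2})$, so $X=O(n^{-1/2})$ and $\|[P_\infty]_N\|=O(n^{1/2})$. By monotonicity, $\|[P_\infty-P_{k-1}]_N\|\le X$ for $k>n$. Hence we may replace $P_{k-1}$ by $P_\infty$ in the first sum, and
\begin{equation}\label{low}
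\Bigl\|\Bigl[P_n-\Bigl(1-\frac t{25n}\Bigr)P_\infty\Bigr]_N\Bigr\|=O(n^{-3/2}).
\end{equation}

\emph{Degrees above $N$.} Fix $\Lambda>1$. The numbers $y_n=\Lambda^{-n/2}P_n(\Lambda)$ satisfy
\[
y_n=\Lambda^{-1/2}y_{n-1}+\Lambda^{1/2}\sum_mw_{n,m}y_{n+1-2m}.
\]
They are bounded, because $\sum_mw_{n,m}\to0$. Let $H_n=\sum_{j>N}P_{n,j}\Lambda^{j-n/2}$. The term of \eqref{Prec} with $n+1-2m=0$, if present, has degree $N$ and does not contribute to $H_n$. Lemma \ref{lem.weights} therefore gives $H_n\le\Lambda^{-1/2}H_{n-1}+O(n^{-3/2})$. Thus $H_n=O(n^{-3/2})$, and
\begin{equation}\label{high}
\sum_{j>N}P_{n,j}|t|^j\le|t|^NH_n=O(n^{-3/2}|t|^N),\qquad|t|\le\Lambda .
\end{equation}

\emph{The coefficients of the limit.} Take $n=2j-1$, so that $N=j$. We have $P_{n-1,j}\le H_{n-1}$, so \eqref{Prec} and Lemma \ref{lem.weights} give $P_{n,j}=w_{n,j}+O(n^{-3/2})$. By \eqref{low},
\[
P_{\infty,j}=w_{2j-1,j}+\frac{P_{\infty,j-1}}{25(2j-1)}+O(j^{-3/2}).
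\]
Since $P_{\infty,j-1}\le1$, this shows first that $P_{\infty,j}=O(j^{-1/2})$, and then that $P_{\infty,j}=w_{2j-1,j}+O(j^{-3/2})$. By \eqref{gn} and \eqref{zeroinst},
\[
\hat s_j=\frac{\pi\alpha_j}{2\,\Gamma(2j)}+O(j^{-3/2})=\frac{\pi K}{2\sqrt{2j}}+O(j^{-3/2}),
\]
as claimed.

Finally, \eqref{low}, \eqref{high} and $P_{\infty,N}=O(n^{-1/2})$ give, uniformly for $|t|\le\Lambda$,
\[
P_n(t)=\Bigl(1-\frac t{25n}\Bigr)[P_\infty]_N(t)+O\bigl(n^{-3/2}(1+|t|^N)\bigr).
\]
Multiplying by $g_n$ and using \eqref{gn} we obtain \eqref{main} with $\hat s$.
\end{proof}

\section{The Stokes function}\label{sec.stokes}

\subsection{A residue formula for the Stokes constant}\label{sub.residue}

For an equation with convergent coefficients, the Stokes multipliers can be computed from the late terms of the formal solutions, and they determine the Floquet exponents; see for example \cite{OO,CLMR}. Our potential diverges. However, each coefficient of $\hat s$ depends on only finitely many of its terms, which allows us to truncate it.

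\begin{proposition}\label{prop.floquet}
We have $\hat s(t)=2\cos\pi\nu(t)$ in $\BC[[t]]$.
\end{proposition}

\begin{proof}
Fix $M$. The coefficients of $\hat s$ and $\nu$ up to $t^M$ involve only $\alpha_1,\dots,\alpha_M$. So we may replace $\alpha_m$ by $0$ for $m>M$ throughout this proof. The numbers $P_{n,j}$ still increase with $n$ and are at most $1$. Hence $2\pi q_n(t)/\Gamma(n)\to\hat s(t)$ for $0<t<1$.

The function $\psi=z^{1/8}v$ now satisfies the equation
\begin{equation}\label{trunc}
\frac{d^2\psi}{dx^2}=\Bigl(\frac t4\bigl(1-h(x)\bigr)-\frac9{100x^2}\Bigr)\psi,
\end{equation}
whose potential is an even Laurent polynomial. The operator $T\psi(x)=\psi(e^{i\pi}x)$ acts on its solutions. It changes the sign of the Wronskian, so $\det T=-1$ and $T-T^{-1}=\tr T$. We compute $\tr T$ in two ways.

First let $0<\beta<1$. By \cite[Ch.~7, Sec.~2]{Ol}, there is a solution $e^{-\beta x/2}F(x)$ with $F\sim f_\beta$ as $x\to\infty$, uniformly for $|\arg x|\le\pi$. Applying $T-T^{-1}=\tr T$ to it gives
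\[
F(e^{i\pi}x)-F(e^{-i\pi}x)=\tr T\;e^{-\beta x}F(x),\qquad x>0 .
\]
The number $\beta^{-n}q_n$ is the limit of $\frac1{2\pi i}\int F(e^{-i\pi}\xi)\xi^{n-1}d\xi$ over large circles, with $0\le\arg\xi\le2\pi$. Collapsing the circle to the unit circle and the two sides of the positive axis, we get
\[
\beta^{-n}q_n=\frac{\tr T}{2\pi i}\int_1^\infty e^{-\beta x}F(x)x^{n-1}dx+O(1)=\beta^{-n}\Gamma(n)\Bigl(\frac{\tr T}{2\pi i}+o(1)\Bigr).
\]
Therefore $\tr T=i\hat s(t)$.

Next, $T$ is holomorphic in $t$ when solutions are identified with their Cauchy data at $x=1$. At $t=0$ it has the eigenfunctions $x^{1/10}$ and $x^{9/10}$, with distinct eigenvalues. So for small $t$ there is an eigenfunction $\psi$, holomorphic in $t$, which reduces to $x^{1/10}$ at $t=0$. The function $\eta=x\psi'/\psi$ is single-valued, even and holomorphic near $|x|=1$. If $\theta(t)$ is its constant Laurent coefficient, the eigenvalue of $\psi$ is $\exp\int_1^{e^{i\pi}}\eta\,dx/x=e^{i\pi\theta}$. Since $\det T=-1$, we get $\tr T=2i\sin\pi\theta$.

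By \eqref{trunc},
\[
x\eta'+\bigl(\eta-\tfrac1{10}\bigr)\bigl(\eta-\tfrac9{10}\bigr)=\frac t4x^2(1-h),\qquad\eta|_{t=0}=\tfrac1{10}.
\]
These conditions determine the Taylor series of $\eta$ in $t$, because $x\partial_x-\frac45$ is injective on Laurent series. They are also satisfied by $\frac1{10}+\frac45z\rho$, with $\rho$ as in \eqref{rho}. Hence $\theta=\frac1{10}+\frac45\Res\rho=\frac12-\nu$, and $\hat s=2\cos\pi\nu$.
\end{proof}

Propositions \ref{prop.uniform} and \ref{prop.floquet} prove Theorem \ref{thm.main}.

\subsection{Zeros, convergence and non-holonomicity}

\begin{proof}[Proof of Theorem \ref{thm.s}(a),(b)]
The statements about $s_j$ follow from Propositions \ref{prop.mono}, \ref{prop.uniform} and \ref{prop.floquet}. Convergence for $|t|\le1$, $t\ne1$, follows by summation by parts. As in the Enestr\"om--Kakeya theorem, write
\[
(1-t)s(t)=\sum_{j\ge0}(s_j-s_{j+1})(1-t^{j+1}).
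\]
For $|t|\le1$, $t\ne1$, every term has nonnegative real part and the first has positive real part. So $s(t)$ is a quotient of two numbers with positive real parts, and $s(t)\notin(-\infty,0]$. This proves (a).

The entire function $\mu\mapsto2\cos\pi\sqrt\mu$ maps the region $|\operatorname{Re}\sqrt\mu|<1$ conformally onto $\BC\setminus(-\infty,-2]$. Composing its inverse with $s$ gives a holomorphic function on $|t|<1$ whose Taylor series is $\nu^2$. The radius of convergence is not larger than $1$, since $s(t)\to\infty$ as $t\to1^-$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use Theorem \ref{thm.s}(a). In case (a), summation by parts gives $\sum_{j>N}s_jt^j=O(n^{-1/2}|t|^N)$. In case (b), comparison with an integral gives
\[
\sum_{j\le N}s_jt^j=\sqrt{\frac{3n}{10\pi}}\int_0^1e^{\tau\xi^2}d\xi+O(1).
\]
In case (c), $\sum_{j\le N}s_jt^j=s_Nt^{N+1}(t-1)^{-1}(1+O(n^{-1}))$. Now substitute in \eqref{main}.
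\end{proof}

For part (d) we use the theorem of Harris and Sibuya \cite{HS}: if a power series $Y$ and its reciprocal are both holonomic, then $Y'/Y$ is algebraic over $\BC(t)$.

\begin{proof}[Proof of Theorem \ref{thm.s}(d)]
Put $\zeta=e^{2\pi i/5}$ and $Y=\exp\bigl(i\pi(\nu-\frac25)\bigr)$, so that $s=\zeta Y+\zeta^{-1}Y^{-1}$. Suppose that $s$ is holonomic. Since $\pi$ is transcendental, there is a field automorphism of $\BC$ which fixes the algebraic numbers and sends $\pi$ to $-\pi$. Applied to coefficients, it preserves holonomic series and fixes $\nu$. So $\zeta Y^{-1}+\zeta^{-1}Y$ is holonomic. Since $\zeta^4\ne1$, both $Y$ and $Y^{-1}$ are holonomic. Hence $\nu'$ is algebraic over $\BC(t)$, and therefore over $\BQ(t)$, because its coefficients are rational.

It follows that the function
\[
J(t)=(1-t)^2\nu'(t)^2=\frac{(1-t)^2s'(t)^2}{\pi^2(4-s(t)^2)},
\]
which is meromorphic on $|t|<1$, satisfies $\Pi(t,J(t))=0$ for some $\Pi\in\BQ[t,J]$ not divisible by $t-1$. On the other hand, the asymptotics of $s_j$ imply that $s(t)\to\infty$ and $(1-t)s'(t)/s(t)\to\frac12$ as $t\to1^-$. Thus $\Pi(1,-\frac1{4\pi^2})=0$, which contradicts the transcendence of $\pi$.
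\end{proof}

\subsection{The Lax pair and the value $\gamma=2$}

It was pointed out in \cite[Sec.~3.4]{GIKM} that $v''=2uv$ belongs to the Lax pair of Painlev\'e I. We use the spectral parameter $\lambda$ to deform this equation into the Airy equation, working only with formal series. Put $Q=\lambda+2u$ and $a=(u-\lambda)/3$. The derivative of the Painlev\'e equation is equivalent to
\begin{equation}\label{lax}
Q_\lambda=aQ_z+2a_zQ-\tfrac12a_{zzz}.
\end{equation}
A suitably normalized product $R$ of two solutions of $v_{zz}=Qv$ satisfies the Gelfand--Dickey identity \cite{GD}
\begin{equation}\label{gd}
4QR^2-2RR_{zz}+R_z^2=4 .
\end{equation}
We change variables from $(z,\lambda)$ to $(y,p)$, where
\[
p^2=2+\lambda z^{-1/2},\qquad y=\Omega(p)\,x,\qquad\Omega(p)=\frac{p^3(5-p^2)}{6\sqrt3}.
\]
Then $h=\sum_m\alpha_m\Omega^{2m}y^{-2m}$ and
\[
\partial_\lambda=\frac1{2pz^{1/2}}\Bigl(\partial_p+\frac{\Omega'}\Omega y\partial_y\Bigr),\qquad
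\partial_z=2pz^{1/4}\CD,\qquad \CD=\partial_y+\frac{(2-p^2)(5-p^2)}{30y}\,p\,\partial_p .
\]
With $R=\Phi/(pz^{1/4})$ and $\ell=(5-p^2)/(15y)$, Equation \eqref{gd} becomes
\begin{equation}\label{Phieq}
\bigl(1-2h/p^2\bigr)\Phi^2-2\Phi\,\CD(\CD-\ell)\Phi+\bigl((\CD-\ell)\Phi\bigr)^2=1 .
\end{equation}
This has a unique formal solution $\Phi=\sum_{g\ge0}\Phi_g(p)y^{-2g}$ with $\Phi_0=1$, and each $\Phi_g$ is a polynomial. At $p=0,\sqrt2,\sqrt5$ we have $\CD=\partial_y$, and the solution can be identified.
\begin{itemize}
\item At $p=0$ the equation is $(1-\frac5{9y^2})\Phi^2-2\Phi\Phi_{yy}+\Phi_y^2=1$, which is the Airy case. Differentiating it gives $(2g+2)\Phi_{g+1}(0)=(2g+\frac13)(2g+1)(2g+\frac53)\Phi_g(0)$. Hence $\Phi_g(0)=\frac1\pi\Gamma(2g)(1+O(g^{-1}))$.
\item At $p=\sqrt2$ we have $\lambda=0$ and $y=\beta x$ with $\beta=\sqrt{2/3}$. So $\Phi=f_\beta(x)f_\beta(-x)$. By Corollary \ref{cor}(a) and \eqref{binom},
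\begin{equation}\label{atsqrt2}
\Phi_g(\sqrt2)=\sum_{l=0}^{2g}(-1)^lq_l(\tfrac23)\,q_{2g-l}(\tfrac23)=\frac{s(2/3)}\pi\,\Gamma(2g)\bigl(1+o(1)\bigr).
\end{equation}
\item At $p=\sqrt5$ we have $h=\ell=0$, so $\Phi_g(\sqrt5)=0$ for $g\ge1$.
\end{itemize}

\begin{lemma}\label{lem.transport}
Uniformly for $0\le p_0\le\sqrt5$,
\begin{equation}\label{transport}
\frac{\Phi_g(p_0)}{\Gamma(2g)}=\frac1\pi+\frac{\alpha_g}{6\sqrt3\,\Gamma(2g)}\int_0^{p_0}\bigl(2+2p^2-10gp^2\bigr)\Omega(p)^{2g-1}dp+O(g^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
Vary $R$ by $aR_z-a_zR$ and $Q$ by the right hand side of \eqref{lax}. A direct computation shows that the left hand side of \eqref{gd} then varies by $a$ times its $z$-derivative, which is zero. Comparing with the $\lambda$-derivative of \eqref{gd}, we see that $Z=R_\lambda-aR_z+a_zR$ satisfies
\[
4QRZ=ZR_{zz}+RZ_{zz}-R_zZ_z .
\]
Now $z^{3/4}Z\in\BQ(p)[[y^{-2}]]$, the operator $z\partial_z$ does not lower the order in $y^{-1}$, and $1/(z^2Q)=O(y^{-2})$. So $Z$ has no lowest order term, that is, $Z=0$. In the variables $(y,p)$ this equation reads
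\[
\bigl(p^2(5-p^2)+(2-p^2)h\bigr)p\,\Phi_p=\bigl((2+2p^2)h+5p^2yh_y\bigr)\Phi-\frac{30h}{5-p^2}\,y\Phi_y .
\]
Taking the coefficient of $y^{-2g}$, we get
\[
6\sqrt3\,\Phi_g'=\sum_{m=1}^g\alpha_m\Omega^{2m-1}\Bigl\{\Bigl(2+2p^2-10mp^2+\frac{60(g-m)}{5-p^2}\Bigr)\Phi_{g-m}-p(2-p^2)\Phi'_{g-m}\Bigr\}.
\]
On $[0,\sqrt5]$ the function $\Omega/(5-p^2)$ is bounded and $0\le\Omega\le1$. The maximum is attained only at $p=\sqrt3$, where $\Omega''=-5$. By Lemma \ref{lem.alpha}, the term $m=g$ thus has $L^1$-norm $O(g^{1/2}\alpha_g)=O(\Gamma(2g))$. So $I_g=|\Phi_g(0)|+\int_0^{\sqrt5}|\Phi_g'|\,dp$, which bounds $|\Phi_g|$ on the interval, satisfies
\[
I_g\le C\,\Gamma(2g)+Cg\sum_{m=1}^{g-1}\alpha_mI_{g-m}.
\]
By \eqref{binom}, $g\sum_{m=1}^{g-1}\alpha_m\Gamma(2g-2m)=O(\Gamma(2g)/g)$. Induction gives $I_g=O(\Gamma(2g))$. Hence the terms with $m<g$ have total $L^1$-norm $O(\Gamma(2g)/g)$. Integrating from $0$ to $p_0$ proves the lemma.
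\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.s}(c)]
Take $p_0=\sqrt2$ in \eqref{transport}. On $[0,\sqrt2]$ we have $\Omega\le\sqrt{2/3}$, so the integral is exponentially small. Comparison with \eqref{atsqrt2} gives $s(2/3)=1$.
\end{proof}

\begin{remark}
For $p_0=\sqrt5$ the left hand side of \eqref{transport} vanishes, and Laplace's method shows that the integral is $-30\sqrt{\pi g/5}\,(1+O(g^{-1}))$. Thus $\alpha_g=K(2g)^{-1/2}\Gamma(2g)(1+O(g^{-1}))$. Lemma \ref{lem.transport} does not use \eqref{zeroinst}, so this is a short derivation of the Stokes constant of Painlev\'e I. It also makes Theorems \ref{thm.main} and \ref{thm.s} independent of the Riemann--Hilbert method. Other derivations of $K$ without that method are given in \cite{CCH} and \cite{GYZ}. The second is close in spirit to ours, since it compares $(\alpha_g)$ with explicit intersection numbers of Airy type.
\end{remark}

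\subsection{Numerical checks}

Equation \eqref{nu} gives $s_0,\dots,s_3\approx0.6180,\ 0.2988,\ 0.1853,\ 0.1409$. At the threshold $t=1$, the recursion \eqref{qrec} gives $2\pi q_n/\Gamma(n)\approx1.209$ and $1.218$ for $n=5$ and $n=6$. The main term in the braces of \eqref{main} is $1.211$ and $1.216$, respectively. At $\gamma=3/4$, the four terms of $\nu^2$ displayed in Theorem \ref{thm.s}(b) give $s(1/4)\approx0.7066$. The value conjectured in \cite{GM}, which we do not derive here, corresponds to $1/\sqrt2\approx0.7071$.

Theorem \ref{thm.s}(d) excludes only linear differential equations, and it suggests the following question.

\begin{problem}
Does $s(t)$ satisfy any algebraic differential equation over $\BC(t)$?
\end{problem}

\section{Asymptotics to all orders}\label{sec.all}

In this section we prove Theorem \ref{thm.all} by encoding asymptotic expansions in a derivation. This is an elementary form of \'Ecalle's alien calculus, developed by Borinsky \cite{Bo} from work of Bender \cite{Be}. We need a version with several exponentials and with logarithms, so we include the proofs.

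\subsection{Symbols of divergent series}

Fix $r>0$. For real $d$, let $\CG_d$ be the space of series $F=\sum_{n\ge0}F_nx^{-n}$ with $F_n=O(r^{-n}n!\,n^{-d})$. For $|\omega|=r$, $\sigma\in\frac12\BZ$ and an integer $j\ge0$, we pair a monomial with a sequence by the rule
\begin{equation}\label{dict}
e^{-\omega x}(\omega x)^{-\sigma}\log^j(\omega x)\quad\longleftrightarrow\quad\omega^{-n}\,\Gamma^{(j)}(n-\sigma),\qquad n\text{ large}.
\end{equation}
The sequence is the integral of the monomial against $x^{n-1}dx$ along the ray $\omega x>0$. Hence the rule is compatible with $\partial_x$ and with multiplication by $x^{-1}$. We call $\omega$ the \emph{exponent} of the monomial.

Let $\CE$ be the space of series whose coefficients, for large $n$, are finite linear combinations of the sequences \eqref{dict}, and put
\[
\CA=\bigcap_d(\CE+\CG_d).
\]
A nontrivial finite sum $\sum_\omega c_\omega(r/\omega)^n$ does not tend to zero. So the coefficients of each $F\in\CA$ have a unique asymptotic expansion in the sequences \eqref{dict}. The corresponding formal sum of monomials is the \emph{symbol} $\delta F$. By a symbol in general we mean a formal sum of monomials with finitely many terms in each range $\sigma\le d$.

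If $F,G\in\CG_{-M}$ with $M\ge0$, then \eqref{binom} gives, for each fixed $L$,
\[
(FG)_n=\sum_{l<L}\bigl(F_lG_{n-l}+G_lF_{n-l}\bigr)+O\bigl(r^{-n}n!\,n^{2M-L}\bigr).
\]
It follows that $\CA$ is a differential algebra, with
\begin{equation}\label{leibniz}
\delta(F')=(\delta F)',\qquad\delta(FG)=F\,\delta G+G\,\delta F .
\end{equation}
The same estimate shows that
\begin{equation}\label{gain}
V\cdot(\CE+\CG_d)\subset\CE+\CG_{d+2}\qquad\text{if }V\in\CA\text{ and }V=O(x^{-2}).
\end{equation}

\subsection{Linear differential equations}

The next proposition is proved by improving an initial bound step by step, as in \cite{CK}.

\begin{proposition}\label{prop.ode}
Let $D_i=\partial_x+\omega_i+a_i/x$ with $a_i\in\frac12\BZ$, for $i=1,2$. Assume that $\omega_1=0$ or $|\omega_1|>r$, and that $|\omega_2|\ge r$. Let $V,G\in\CA$ with $V=O(x^{-2})$. Then every solution $F\in\BC[[x^{-1}]]$ of
\[
D_1D_2F+VF=G
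\]
belongs to $\CA$.
\end{proposition}

\begin{proof}
For $D=\partial_x+\omega+a/x$ and any series $Y$ we have
\begin{equation}\label{Drec}
(DY)_n=\omega Y_n-(n-1-a)Y_{n-1}.
\end{equation}

\emph{Step 1: an initial bound.} Choose $M_0\ge0$ with $V,G\in\CG_{-M_0}$, and let $M>M_0+2+|a_2|$. Write
\[
\langle Y\rangle_n=\frac{r^n|Y_n|}{n!\,(n+1)^M},\qquad m_n=\max\{1,\langle F\rangle_0,\dots,\langle F\rangle_n\}.
\]
Splitting the following sum at $l=n/2$, we get
\[
\langle G-VF\rangle_n\le Cn^{-2}+Cm_{n-2}\sum_{l=2}^n\binom nl^{-1}l^{M_0}\Bigl(\frac{n-l+1}{n+1}\Bigr)^M=O(n^{-2}m_{n-2}).
\]
Apply \eqref{Drec} to $D_1$ and $Y=D_2F$. If $\omega_1=0$, then $\langle Y\rangle_n=O(\langle G-VF\rangle_{n+1})$. If $|\omega_1|>r$, then $\langle Y\rangle_n\le c\langle Y\rangle_{n-1}+O(\langle G-VF\rangle_n)$ for large $n$, with $c<1$. In both cases $\langle D_2F\rangle_n=O(n^{-2}m_{n-1})$. Applying \eqref{Drec} to $D_2$ now gives $\langle F\rangle_n\le\langle F\rangle_{n-1}+O(n^{-2}m_{n-1})$ for large $n$. So $m_n$ is bounded and $F\in\CG_{-M}$.

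\emph{Step 2: first order equations.} Suppose that $a\in\frac12\BZ$ and $DY\in\CE+\CG_d$. We claim that $Y\in\CE+\CG_d$ if $\omega=0$ or $|\omega|>r$, and that $Y\in\CE+\CG_{d-3/2}$ if $|\omega|=r$.

The operator $D$ is surjective on symbols: one solves recursively for exponents different from $\omega$, and by termwise integration for the exponent $\omega$. After subtracting an element of $\CE$ from $Y$, we may therefore assume that $DY\in\CG_d$. For large $n$ put $\varphi_n=r^nY_n/\Gamma(n-a)$. By \eqref{Drec},
\[
\omega\varphi_n-r\varphi_{n-1}=O(n^{a+1-d}).
\]
If $\omega=0$ or $|\omega|>r$, this gives $\varphi_n=O(n^{a+1-d})$, so $Y\in\CG_d$. If $|\omega|=r$, summation gives $(\omega/r)^n\varphi_n=c+O(n^{a+5/2-d})$ for some constant $c$. The constant contributes $c\,\omega^{-n}\Gamma(n-a)$ to $Y_n$, which defines an element of $\CE$. This proves the claim.

\emph{Step 3: iteration.} If $F\in\CE+\CG_d$, then $G-VF\in\CE+\CG_{d+2}$ by \eqref{gain}. Two applications of Step 2 give $F\in\CE+\CG_{d+1/2}$. Starting from Step 1, we conclude that $F\in\CA$.
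\end{proof}

\subsection{The expansion of $(b_n)$}\label{sub.proofall}

\begin{proof}[Proof of Theorem \ref{thm.all}]
Take $r=\min(1,|\beta|)$. If $r<1$, then $h\in\CA$ and $\delta h=0$. If $r=1$, then \eqref{zeroinst} says that $h\in\CA$ and
\begin{equation}\label{deltah}
\delta h=\frac K2\Bigl(e^{-x}x^{-1/2}f_2(x)+e^x(-x)^{-1/2}f_2(-x)\Bigr).
\end{equation}
Proposition \ref{prop.ode}, with $D_1=\partial_x$ and $D_2=\partial_x-\beta$, gives $f_\beta\in\CA$. By \eqref{leibniz},
\[
L_\beta\,\delta f_\beta=-\frac t4f_\beta\,\delta h .
\]
The substitution $x\mapsto-x$ exchanges $L_\beta,f_\beta$ with $L_{-\beta},f_{-\beta}$. So, by \eqref{Edef}, a particular solution is $E_\beta(x)+E_{-\beta}(-x)$ if $r=1$. If $r<1$, a particular solution is $0$.

Now let $e^{-\omega x}\Psi$ be a nonzero symbol of exponent $\omega$ annihilated by $L_\beta$. Its lowest order terms force $\omega(\omega+\beta)=0$. Thus $\omega=-\beta$, which is possible only if $|\beta|\le1$, and $L_{-\beta}\Psi=0$. This equation shows that the lowest order part of $\Psi$ has zero derivative, so it is a constant $c$. Applying the same argument to $\Psi-cf_{-\beta}$ gives $\Psi=cf_{-\beta}$.

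Translating by \eqref{dict}, we obtain \eqref{all}, with some constant $c$ in place of $s(t)/2\pi$ when $|t|\le1$. Comparing the terms of order $\beta^{-n}\Gamma(n)$ with \eqref{main} gives $c=s(t)/2\pi$. For $t=1$ we use here that $\sum_{j\le N}s_j=\frac{\pi K}2\sqrt n+s(1)+O(n^{-1/2})$, by Theorem \ref{thm.s}(a).
\end{proof}

\subsection{The expansion of the $k$-instanton sequences}

We end by applying Proposition \ref{prop.ode} to the $k$-instanton sequences $(u_{n,k})$. Their asymptotics for $k\ge2$ were predicted in \cite{GIKM} from a bridge equation, and the underlying resurgent structure was later established in \cite{De}. What we add is a direct proof, which does not use the Borel plane.

Put $\phi_0=1-h$ and $\phi_k=\sum_nA^nu_{n,k}x^{-n}$ for $k\ge1$, so that $\phi_1=f_2$. By definition, the trans-series $z^{1/2}\sum_kC^ke^{-kx}x^{-k/2}\phi_k$ solves Painlev\'e I. For $k\ge1$ this means
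\begin{equation}\label{hier}
\CM_k\phi_k=\frac12\sum_{i=1}^{k-1}\phi_i\phi_{k-i},\qquad
\CM_k=\Bigl(\partial_x-k-\frac{k-1}{2x}\Bigr)^2-1+\frac9{100x^2}+h .
\end{equation}
We also need series $\chi_k=\sum_{l\ge0}\chi_{k,l}x^{-l}$, which describe the sectors $u_{k|1}$ of \cite{GIKM}. They are defined by $\chi_0(x)=\phi_1(-x)$ and, for $k\ge1$,
\begin{equation}\label{chi}
\Bigl\{\Bigl(\partial_x+1-k-\frac k{2x}\Bigr)^2-1+\frac9{100x^2}+h\Bigr\}\chi_k
=\sum_{i=1}^k\phi_i\chi_{k-i}-\frac56(k-1)\Bigl(\partial_x+1-k-\frac{k-1}{2x}\Bigr)\phi_{k-1}.
\end{equation}
For $k\ne2$ the operator in braces has leading coefficient $k(k-2)\ne0$ and is invertible on $\BC[[x^{-1}]]$. For $k=2$ it sends $x^{-l}$ to $2(l+1)x^{-l-1}+\cdots$, so it is a bijection onto $x^{-1}\BC[[x^{-1}]]$. In that case the right hand side has constant term $\chi_{1,0}+u_{0,2}+\frac56=-1+\frac16+\frac56=0$. Thus all $\chi_k$ are well defined.

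\begin{theorem}\label{thm.k}
There is a constant $\kappa$ such that, for every fixed $k\ge1$ and to all orders as $n\to\infty$,
\begin{align*}
A^nu_{n,k}\sim{}&-\frac K2\sum_{l\ge0}\Bigl((k+1)A^lu_{l,k+1}+(-1)^{n+l}\chi_{k,l}\Bigr)\Gamma\bigl(n-l-\tfrac12\bigr)\\
&+\frac{5K}{24}(k-1)\sum_{l\ge0}(-1)^{n+l}A^lu_{l,k-1}\Bigl(\Gamma'\bigl(n-l+\tfrac12\bigr)+\kappa\,\Gamma\bigl(n-l+\tfrac12\bigr)\Bigr).
\end{align*}
\end{theorem}

\begin{proof}
Take $r=1$. We know that $\phi_0,\phi_1\in\CA$. For $k\ge2$, Proposition \ref{prop.ode} applies to \eqref{hier} with $\omega_1=-k-1$ and $\omega_2=1-k$. So $\phi_k\in\CA$ for all $k$, by induction. By \eqref{leibniz}, the symbols $Y_k=\delta\phi_k$ solve
\begin{equation}\label{lin}
\CM_kY_k=\sum_{i=1}^k\phi_iY_{k-i}\quad(k\ge1),\qquad Y_0=-\delta h .
\end{equation}
Applying $\partial_C$ and $C^2\partial_C$ to the trans-series shows that $(k+1)e^{-x}x^{-1/2}\phi_{k+1}$ and $(k-1)e^x(-x)^{1/2}\phi_{k-1}$ solve the differential equations in \eqref{lin}, where $\phi_{-1}=0$. Together with \eqref{chi} and \eqref{deltah}, this shows that
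\[
Y_k=-\frac K2\Bigl\{(k+1)e^{-x}x^{-1/2}\phi_{k+1}+e^x(-x)^{-1/2}\chi_k-\frac5{12}(k-1)e^x(-x)^{1/2}\bigl(\log(-x)+\kappa\bigr)\phi_{k-1}\Bigr\}
\]
solves \eqref{lin} for every $\kappa$.

On symbols of exponent $\omega$, the leading coefficient of $\CM_k$ is $(\omega+k)^2-1$. For $k\ge1$ and $|\omega|=1$ it vanishes only when $(k,\omega)=(2,-1)$. In that case the kernel is one-dimensional, by the argument of Section \ref{sub.proofall}. Hence every solution of \eqref{lin} has the above form, and \eqref{dict} gives the theorem.
\end{proof}

\begin{remark}
The constant $\kappa$ is equivalent to the constant $S_{-1}$ of \cite{GIKM}, and the proof above does not evaluate it. The Stokes data of \cite{BSSV,vSV} correspond to $\kappa=\gamma_E+\log60$, where $\gamma_E$ is Euler's constant. This agrees with the numerical value in \cite{GIKM}.
\end{remark}

\end{document}
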